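# The Mosaic Graph: A Deterministic Crash-Tolerant Constant-Degree P2P Structure with Worst-Case Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We describe the *mosaic graph*, a deterministic peer-to-peer structure for $n$ ordered keys in which each host stores $O(1)$ words. Successor queries, insertions and deletions take $O(\log n)$ messages in the worst case, and the congestion is $O(\log n/n)$. Earlier structures with this node size and congestion, including the rainbow skip graph and the D²-tree, have only expected or amortized update bounds. If hosts crash independently with any constant probability below one, the mosaic graph is repaired with high probability in $O(\log n)$ rounds, compared with $O(\log^2 n)$ for the rainbow skip graph. Two constructs give these bounds:

- *Mosaics*: many separately maintained partitions of the key space, linked wherever their intervals overlap. They can be rebalanced a constant amount at a time while remaining searchable.

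- *Deterministic hydra components*: erasure-coded groups of hosts whose contents can be recovered, with linearly many messages, from any constant fraction of their members.

A strong version also withstands an adversary who knows the whole structure. After any $k\le\varepsilon n$ crashes, it reassembles all but $O(k/\log n)$ of the survivors. This loss is optimal for constant-sized nodes and logarithmic update cost.

**Keywords:** Distributed data structures, peer-to-peer networks, skip graphs, worst-case bounds, expanders, erasure codes.

## 1 Introduction

A peer-to-peer dictionary spreads an ordered set of keys over a changing set of hosts, and any host may ask for the successor of a given key. Such a structure should use little memory per host, answer queries and updates quickly, spread the query traffic evenly, and survive crashes. Following Goodrich, Nelson and Sun [14], we consider $n$ hosts with one distinct key each and measure four quantities:

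- $M$: the number of words a host stores between operations.
- $Q(n)$: the number of messages used by a successor query.
- $U(n)$: the number of messages used when a host joins or leaves with notice.
- $C(n)$: the congestion, that is, the largest probability that a given host is visited by a query whose source and target are independent, uniformly random hosts.

A word has at least $\log n$ bits and can hold a key or an address. Logarithms are base 2. A message has $O(1)$ words and may be sent to any address the sender knows. The network is synchronous, local computation is free, and updates are processed one at a time. A host that coordinates an update or repair may temporarily hold $O(\log n)$ words, as happens when coded packets are collected in [14].

Crashes come in waves between operations, and none occur during a repair. After a wave, each survivor knows which of its links lead to crashed hosts. We assume that $n$ exceeds a suitable constant, since below that every host can store everything.

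### 1.1 Previous Related Work

Skip graphs [4] and SkipNet [15] achieve logarithmic costs and $O(\log n/n)$ congestion using randomization and $M=O(\log n)$. Family trees [25] reduce $M$ to a constant, with expected bounds. Among deterministic structures with $M=O(\log n)$, deterministic SkipNet [16] has polynomially larger congestion, and the Hyperring [6] has low congestion but $O(\log^3 n)$ update cost.

The rainbow skip graph [14] combines constant-sized nodes with recovery from random crashes. Its update bound is amortized, and repairing $k$ crashes takes $O(\log^2 n)$ rounds and $O(\min(n,k\log n))$ messages. Its strong version has worst-case queries but congestion $O(n^\epsilon/n)$.

The D²-tree of Brodal, Sioutas, Tsichlas and Zaroliagis [7] later removed the $n^\epsilon$ factor. It is deterministic and has $M=O(1)$, $Q(n)=O(\log n)$ and $C(n)=O(\log n/n)$. Its updates are still amortized, and a node is disconnected if its few neighbors fail. The D³-tree [23] improves the fault tolerance, using $M=O(\log n)$ and amortized updates.

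Other work considers adversarial failures in different settings. Fiat and Saia [10] tolerate the removal of a constant fraction of the hosts for exact-match search, with logarithmic memory. DEX [21] maintains a constant-degree expander but no ordered index. Augustine, Cruciani and Gillani [5] maintain a skip list under continuous heavy churn, using logarithmic degree and assuming an oblivious adversary.

| Method | $M$ | $Q(n)$ | $U(n)$ | $C(n)$ | Repair rounds |
|---|---|---|---|---|---|
| skip graphs [4, 15] | $O(\log n)$ | $O(\log n)$ w.h.p. | $O(\log n)$ w.h.p. | $O(\log n/n)$ | – |
| family trees [25] | $O(1)$ | $O(\log n)$ exp. | $O(\log n)$ exp. | $O(\log n/n)$ | – |
| deterministic SkipNet [16] | $O(\log n)$ | $O(\log n)$ | $O(\log^2 n)$ | $O(n^{0.32}/n)$ | – |
| Hyperring [6] | $O(\log n)$ | $O(\log n)$ | $O(\log^3 n)$ | $O(\log n/n)$ | – |
| rainbow skip graphs [14] | $O(1)$ | $O(\log n)$ w.h.p. | $O(\log n)$ amort. w.h.p. | $O(\log n/n)$ | $O(\log^2 n)$ |
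| strong rainbow skip graphs [14] | $O(1)$ | $O(\log n)$ | $O(\log n)$ amort. | $O(n^\epsilon/n)$ | $O(\log^2 n)$ |
| D²-tree [7] | $O(1)$ | $O(\log n)$ | $O(\log n)$ amort. | $O(\log n/n)$ | – |
| **mosaic graphs** | $O(1)$ | $O(\log n)$ | $O(\log n)$ | $O(\log n/n)$ | $O(\log n)$ |

Table 1: Unqualified message bounds are worst-case. The last column refers to recovering all survivors after independent crashes of constant probability.

### 1.2 Our Results

Fix any constants $p<1$ and $\gamma>0$. We prove the following.

- *Worst-case operations* (Theorems 3 and 4). The mosaic graph is deterministic. It has $M=O(1)$, worst-case $Q(n),U(n)=O(\log n)$, and $C(n)=O(\log n/n)$. To our knowledge this combination is new even without fault tolerance.

- *Faster repair* (Theorem 5). Suppose hosts crash independently with probability at most $p$, and $k$ of them do. With probability at least $1-n^{-\gamma}$, a repair of $O(\log n)$ rounds and $O(\min(n,k\log n))$ messages restores these bounds for all survivors. The repair always succeeds if $k\le\gamma\log n$, whichever hosts crash.

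- *Adversarial crashes* (Theorems 6 and 7). For some constant $\varepsilon>0$, the strong mosaic graph loses only $O(k/\log n)$ survivors after any $k\le\varepsilon n$ crashes. We give a matching lower bound.

Several ingredients come from earlier work. Hydra components, rainbow connections and their use with erasure codes are due to [14]. Our rows are indexed like the lists of a skip graph [4, 15]. Linking overlapping intervals recalls fractional cascading [8] and the continuous-discrete approach [19]. The incremental rebalancing draws on Andersson and Thorup [3] and Fleischer [11]. The main new steps are a search structure with optimal congestion and only $O(1)$ writes per update (Section 2), and a coded registry of addresses (Section 5).

The results have some limitations. Congestion concerns queries, as in [14]. Every update visits a common control record, so unlike the D²-tree we do not balance update traffic. After a repair the structure is fully usable, but its guarantees for the *next* wave require some sequential background work. This takes $O(\min(n,k\log n))$ messages, or $O(k\log n)$ in the strong version. We have not optimized constants.

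## 2 Non-Redundant Mosaic Graphs

We first set aside hosts and crashes. A *record* holds $O(1)$ words and has $O(1)$ two-way links to other records. A *read* follows a link. A *write* creates, changes or deletes one record or link. In Section 4 a read will cost $O(1)$ messages and a write $O(\log n)$, so an update can afford logarithmically many reads but only constantly many writes.

Let $X$ be a dynamic set of keys that always contains $-\infty$. A *search* for $q$ finds the largest key of $X$ that is at most $q$. The *weight* of an interval is the number of keys of $X$ in it. Until Section 2.3 we assume that $|X|\le N$, where $N$ is a fixed large power of four.

### 2.1 The Structure of Non-Redundant Mosaic Graphs

Let $W$ be the least power of two that is at least $2^{15}\log N$. Put $h=\log(N/W)$ and $w_i=2^iW$. There are three kinds of records.

- *Leaves.* Each key of $X$ has a leaf, and the leaves form a sorted list.

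- *Tiles.* For each binary string $s$ of length $i\le h$, there is a *row* $s$ at *level* $i$. A row is a sorted list of half-open intervals, called tiles, that partition the key space. A tile of row $s$ is linked to every tile it intersects in rows $s0$ and $s1$. Each such link is labeled with the endpoints of both tiles. Rows at level $h$ have a single tile. A level-0 tile is also linked to the leaf of the largest key not exceeding its left endpoint.

- *Ports.* A path of $W$ ports is attached to each level-$h$ tile, giving $N$ ports in all. Each leaf is linked to a port of its own, and unused ports are kept on a stack.

For use in Section 5, we also join the ports by the Margulis–Gabber–Galil graph. This is an 8-regular graph on $N$ vertices with second eigenvalue at most $5\sqrt2$ [17, Theorem 8.2]. Hence any set of $u\le N/2$ ports has at least $(8-5\sqrt2)u/2>0.4u$ outgoing edges in it.

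We maintain one balance condition:

**(B)** *A tile at level $i$ has weight at most $2.2w_i$. Unless it is the whole key space, it has weight at least $0.8w_i$.*

By (B), an interval of weight $j$ meets at most $2+j/(0.8w_i)$ tiles in any row of level $i$. Every record therefore has $O(1)$ links. Each level has $O(N/W)$ tiles, so there are $O(N)$ records. Tiles of different rows need not be nested or aligned.

**Searching.** To search for $q$ from a leaf, go to its port and follow the path to a level-$h$ tile. Then repeatedly drop the last bit of the row's name and move to the tile of that row containing $q$. From level 0, enter the leaf list and scan to the answer. This takes $O(h+W)=O(\log N)$ reads.

**Load Balance.** The *load* of a record is the number of pairs $(x,y)\in X^2$ for which some search that starts at $x$ and has answer $y$ reads the record.

**Lemma 1:** *If (B) holds, every record has load $O(N\log N)$.*

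**Proof:** Consider a tile of row $s$ at level $i$. A search reaches it only if $s$ is a prefix of the row to which the starting port leads. This allows $2^{h-i}W=N/2^i$ choices of $x$. The answer lies in the tile or is the last key before it, which allows at most $2.2w_i+1$ choices of $y$. The product is $O(NW)$.

A port is read for at most $W$ choices of $x$. A leaf is read either as the start, or in a final scan whose answer is within $O(W)$ positions of it. These cases also give $O(NW)$ pairs. ∎

### 2.2 Update Operations

Initially $X=\{-\infty\}$ and each row has one tile. For $i<h$, the tiles of row $0^i$ are called the *slabs* of level $i$.

Rebalancing is done by *jobs*. A job owns one, two or three consecutive slabs of a level, whose union is its *segment*. A slab belongs to at most one job, and is *idle* if it belongs to none. A job stores its progress in its leftmost slab and runs one step at a time, in response to *ticks*. A job at level $i$ has the following phases.

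1. *Relay* (only for $i=0$). For each $j=1,\dots,h-1$, one step lists the level-$j$ slabs that meet the segment, and ticks each one that still exists when its turn comes.

2. *Survey.* A cursor, stored as a key value, crosses the segment from left to right and counts $W$ keys per step. We place cuts at the keys counted in positions $w_i+1,2w_i+1,\dots$. The last cut is dropped if fewer than $w_i$ keys were counted from it onward. The cuts divide the segment into *planned slabs*.

3. *Sweep.* For each row of level $i$, one step replaces the tiles in the segment by the planned slabs. Row $0^i$ comes last. That step ends the job, and the planned slabs become idle slabs.

Thus every tile of level $i<h$ coincides with a current or planned slab.

A tick at a slab $S$ acts as follows.

- If $S$ belongs to a job, it runs the next step of that job.
- If $S$ is idle and has an idle neighbor, it starts a job on the two. If $S$ is idle and is the only slab of its level, it starts a job on $S$ alone.
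- Otherwise it runs the next step of the job of the left neighbor of $S$, or of the right neighbor if $S$ is leftmost.

When a job ends, each idle slab bordering its segment immediately starts a job with the new slab next to it. If two such slabs border the same new slab, all three form one job.

To insert or delete a key, we change the leaf list, take or return a port, and redirect the $O(1)$ affected links from level-0 tiles. We then tick the level-0 slab containing the key. An update *falls in* an interval if its key lies there.

**Lemma 2:** *If the jobs of a level have at most $T$ steps, each slab of that level receives at most $2T+1$ ticks.*

**Proof:** While the slab is idle, a tick either puts it into a job or advances the job of a neighbor on a fixed side. When that job ends, the slab enters a job. So it receives at most $T+1$ ticks while idle. After at most $T$ more, its own job has ended and the slab is gone. ∎

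**Lemma 3:** *At most $w_i/20$ updates fall in a level-$i$ slab during its existence. Moreover, (B) always holds, and an update uses $O(\log N)$ reads and $O(1)$ writes.*

**Proof:** Assume that the first claim holds for the first $t$ updates, and consider the time before update $t+1$. We bound the weights and job lengths during that time, and then use these bounds to extend the claim.

*Weights.* Write $w=w_i$, and consider the surveys of level $i$ in the order in which they finish. Let a job with segment $Z$ plan a slab $S$. At most $3w/20$ updates fall in $Z$ during the job, and at most $w/20$ fall in $S$ afterwards. A key that is not updated in this period is counted if and only if it is present. Hence, from the end of the survey until $S$ is destroyed, the weight of $S$ differs from its count by at most $w/5$. We treat the initial slabs as planned with count 1.

Every planned slab has count less than $2w$. It has count at least $w$ unless the total count in $Z$ is less than $w$, in which case $S=Z$. If the job owns at least two slabs, then $Z$ starts with weight at least $1.6w$, and its total count is at least $1.6w-0.15w>w$. If the job owns one slab, then $Z$ is the whole key space. This proves (B) below level $h$. At level $h$ it holds because $w_h=N$.

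*Job lengths.* A survey counts at most $6.6w+0.15w<7w$ keys. It therefore plans at most six slabs and takes at most $7\cdot2^i+1$ steps. A job has at most $9\cdot2^i$ steps if $i\ge1$, and at most $h+8$ steps if $i=0$. By Lemma 2, a slab receives at most $19\cdot2^i$ ticks if $i\ge1$, and at most $19h$ ticks if $i=0$.

*Extending the claim.* Every update ticks the level-0 slab in which it falls. So at most $19h$ updates have fallen in any level-0 slab.

Now fix a current slab $S$ at level $i\ge1$, and consider the period since its creation. Every update in $S$ fell in a level-0 slab that meets $S$. Each such slab satisfies one of three conditions:

1. It existed at the start of the period.
2. It exists at the end of the period.
3. It was destroyed by a job that both started and ended within the period.

By (B), each of the first two classes has at most $2+2.75\cdot2^i\le4\cdot2^i$ members. A job in the third case has a segment that meets $S$, so it ticked $S$ during its relay. There are thus at most $19\cdot2^i$ such jobs, each with at most three slabs. The number of updates that have fallen in $S$ is at most
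$$(4+4+57)\,2^i\cdot19h=1235\cdot2^ih\le w_i/20-1.$$
Likewise $19h\le w_0/20-1$. The first claim therefore also holds after update $t+1$.

*Cost.* To find the tile of row $s$ that contains a key, we search for the key and then climb through the prefixes of $s$. This takes $O(\log N)$ reads, as does a survey step. A sweep step replaces at most three tiles by at most six. Their links go to one another, to former neighbors of the old tiles, or to leaves found by scanning $O(W)$ keys. By (B), a relay step issues $O(1)$ ticks, and those ticks issue no others. An update thus runs $O(1)$ steps, each with $O(\log N)$ reads and $O(1)$ writes. ∎

### 2.3 Removing the Capacity Bound

We remove the bound $N$ by global rebuilding [20]. Each key gets a permanent record, its *handle*, and the handles form a sorted list. A handle is linked to its leaf in each of at most two copies of the structure above. It also records the copy in which its searches start. Counters, cursors and stack tops are kept in a *control record* attached to the handle of $-\infty$, which any update can reach by a search.

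**Theorem 1:** *A dynamic set of $m$ keys can be maintained deterministically in $O(m)$ records so that:*

1. *a search from any handle takes $O(\log m)$ reads, and every record has load $O(m\log m)$;*
2. *an update takes $O(\log m)$ reads and $O(1)$ writes in the worst case;*
3. *if any $t$ records are removed, all but $O(t)$ handles lie in one connected component.*

**Proof:** Divide time into epochs. In an epoch that starts with $m_0$ keys, choose a power of four $N$ with $4m_0\le N<16m_0$, and perform four stages.

- Build the initial tiles and ports of a new copy. Each can be reached from the level-0 tile in $O(\log N)$ reads.
- Insert the keys into the new copy from left to right. From this stage on, updates to keys already passed are applied to the new copy as well.
- Switch the handles to the new copy from left to right. Handles created from this stage on use the new copy.
- Free the records of the old copy, which are kept on a list for this purpose.

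The stages comprise $O(m_0)$ steps, each with $O(\log N)$ reads and $O(1)$ writes. Running a large enough constant number of steps per update ends the epoch within $m_0/2$ updates. A copy lives for two epochs, during which $m_0/4\le m\le9m_0/4$. So $m\le N\le 64m$. Queries use only copies that contain all keys. Parts 1 and 2 now follow from Lemmas 1 and 3.

For part 3, take a copy that contains all keys and consider the expander on its remaining ports. A component with at most $N/2$ ports sends all its outgoing edges to removed ports. Such components therefore contain at most $8t/0.4=20t$ ports in total, and at most one component is larger. The paths from the handles through their leaves to their ports are disjoint. Thus at most $21t$ handles fail to reach a common component. ∎

## 3 Deterministic Hydra Components

A hydra component is a group of hosts that jointly store a *payload* in erasure-coded form. The hydras of [14] are wired at random. We use fixed expanders, and give a recovery procedure that works for every large enough set of survivors.

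Fix $0<\alpha\le1/2$ and an even constant $d$ with $2\sqrt d\le\alpha d/16$. By Alon [1, Theorem 1.3], for every sufficiently large $g$ there is a $d$-regular graph $\Gamma_g$ on $g$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt d$. Let $e(A,B)$ count the ordered adjacent pairs in $A\times B$. The expander mixing lemma [17] gives
$$\Bigl|\,e(A,B)-\frac{d|A||B|}{g}\Bigr|\le\frac{\alpha d}{16}\sqrt{|A||B|}.\tag{1}$$

A hydra has members numbered $0,\dots,g-1$, linked according to $\Gamma_g$. Its payload has $O(g)$ words. We cut the payload into $\lceil\alpha g/8\rceil$ symbols of $O(1)$ words each, and give every member one symbol of their Reed–Solomon encoding. Any $\lceil\alpha g/8\rceil$ of these *shares* determine the payload.

The *core* of a vertex set $S$ is what remains after repeatedly deleting vertices with fewer than $\alpha d/4$ remaining neighbors. Pruning of this kind is a known tool for faulty expanders [24, 9].

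**Lemma 4:** *If $|S|\ge\alpha g$, the core of $S$ is nonempty. Any nonempty core has more than $\alpha g/8$ vertices and is connected, with diameter at most $2\lceil\log g\rceil+1$.*

**Proof:** If $|S|\ge\alpha g$, then (1) gives $e(S,S)\ge\frac{15}{16}\alpha d|S|$. Each deletion lowers this count by less than $\alpha d/2$, so not every vertex is deleted.

Let $A$ be a nonempty subset of a core, and let $B$ be its set of neighbors in the core. Then $e(A,B)\ge\alpha d|A|/4$. If $|B|\le\alpha g/8$, then (1) yields
$$\frac{\alpha d|A|}{8}\le\frac{\alpha d}{16}\sqrt{|A||B|},$$
so $|B|\ge4|A|$. Hence every ball of radius $\lceil\log g\rceil$ in the core has more than $\alpha g/8$ vertices. By (1), any two sets of that size are joined by an edge. ∎

**Theorem 2:** *Suppose that in round 0 some members of a hydra have crashed, or some member is alerted. There is a deterministic procedure with $O(g)$ rounds and $O(g)$ messages after which at most one survivor is the leader, and any leader knows the payload. A leader exists if at least $\alpha g$ members survive.*

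**Proof:** Members that are alerted or have a crashed neighbor flood a wake-up message carrying the round number. Since $\Gamma_g$ is connected, all survivors are awake by round $g$. They compute their core in $g$ further rounds, with each deleted member notifying its neighbors once.

The core elects a leader by using time to encode numbers, as in synchronous elections [12]. Write each member's number as $a\lceil\sqrt g\rceil+b$ with $0\le a,b<\lceil\sqrt g\rceil$. Divide time into slots of $2\lceil\log g\rceil+2$ rounds.

In a first phase, a core member starts a flood through the core in slot $a$, unless it has already heard one. By Lemma 4 a flood finishes within its slot. So all core members learn the least $a$, and each forwards the flood only once. A second phase does the same with $b$, among the members having that $a$. Its unique winner includes its address in the flood.

The election takes $O(\sqrt g\log g)$ rounds and $O(g)$ messages. All core members then send their shares to the winner. By Lemma 4, these suffice for decoding. ∎

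## 4 Mosaic Graphs

We now store the records of Section 2 on the hosts. Put $\alpha=(1-p)/2$.

**Groups.** The key space is divided into $m$ intervals, and the hosts whose keys lie in one interval form a *group*. We apply Theorem 1 to the set $X$ of left endpoints of these intervals, which we call *boundaries*.

A new group has at least $L$ and fewer than $2L$ members, where $L=\Theta(\log n)$ is a slowly changing parameter. A group is *full* if none of its original members has crashed. It is *sound* if at least an $\alpha$ fraction of them are alive. We maintain the following condition:

**(G)** *Every group is sound, and was formed when the parameter lay between half and twice its current value $L$.*

Group sizes therefore lie between $\alpha L/2$ and $4L$.

Each group has a constant number of *slots* for records, and one slot holds the handle of its own boundary. The constant is chosen so that there are at least three times as many slots as records. Free slots form a doubly linked list that starts at the control record. Two groups are *adjacent* if some link joins their slots, so each group is adjacent to $O(1)$ others.

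The *roster* of a group lists its members' keys and addresses in key order, together with its original size. Each group is a hydra. Its payload consists of its slots, its own roster, and the rosters of all adjacent groups. This is $O(L)$ words.

Member $j$ of a group of size $g$ *owns* the interval $[j/g,(j+1)/g)\subseteq[0,1)$. It stores:

- its share, its links in $\Gamma_g$, and links to members $j-1$ and $j+1$;
- a copy of the group's slots;
- for each adjacent group, the addresses and owned intervals of the members whose intervals meet its own.

The last item is our form of the rainbow connections of [14]. Since all groups have comparable sizes, $M=O(1)$.

A read costs $O(1)$ messages. A write changes the payloads of $O(1)$ groups, because it can alter adjacency only between groups that hold the changed records. The coordinator collects these payloads, edits them, and sends each member its new contents. So a write costs $O(L)$ messages.

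**Searching.** Member $j$ of a group of size $g$ sets $\xi=j/g$ and starts a search at its group's handle. Every record is read at the member that owns $\xi$, whom the rainbow connections supply. The search ends in the group whose interval contains the query key. A walk through that group, and if necessary the next one, finds the successor.

**Theorem 3:** *If (G) holds, a query takes $O(\log n)$ messages and the congestion is $O(\log n/n)$.*

**Proof:** The message bound follows from Theorem 1 and the group sizes. For the congestion, fix a host $v$.

By Theorem 1, only $O(m\log m)$ pairs of a source group and a target group give a search that reads a record in the group of $v$. In each source group, only $O(1)$ members choose a value $\xi$ that $v$ owns. Each target group has $O(L)$ members. This gives $O(mL\log m)=O(n\log n)$ pairs of hosts.

The final walk visits $v$ for only $O(L)$ targets, which adds $O(nL)$ pairs. Dividing by $n^2$ proves the bound. ∎

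**Updating.** To *re-cut* at a group, take a run of groups that starts there and extends to the right until it has more than $L$ hosts. If the groups run out first, extend it to the left. Add the joining host or drop the leaving host, if there is one. Then divide the hosts in order into new groups with sizes in $[L,2L)$. The first new group keeps the run's left boundary, and the others use their least keys. By (G), a re-cut destroys and creates at most $b$ groups, for a constant $b$ that depends only on $\alpha$.

To carry this out, we set up the new groups and put their slots on the free list. We remove the old groups' free slots from the list, move their records to other free slots, and dissolve them. Finally we update $X$ and swap each new group's handle into one of its slots. This takes $O(1)$ writes and $O(1)$ updates of $X$.

An update re-cuts at the group whose interval contains its key. It then performs $2b$ *background* re-cuts, which keep up with changes in $L$. For these, a cursor $z$ moves from left to right over the boundaries in repeated *passes*. A background re-cut starts at the group with boundary $z$ and moves $z$ to the right end of its run. Any other re-cut whose run has $z$ in its interior also moves $z$ to the right end of that run. At the start of each pass we set $L=c\lceil\log m\rceil$, for a large constant $c$.

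**Theorem 4:** *As long as crashes leave all groups sound, (G) holds, $L=\Theta(\log n)$, and every update takes $O(\log n)$ messages in the worst case.*

**Proof:** Assume that (G) has held so far. All groups left of $z$ were formed in the current pass, so every group dates from this pass or the previous one. It suffices to show that $m$ changes by at most a constant factor during a pass. Consecutive values of $L$ are then within a factor of two, since $m$ is large.

Let the pass start with $m_0$ groups. After $T$ background re-cuts there have been $F\le T/(2b)+1$ other re-cuts. The number of groups right of $z$ is at most $m_0-T+bF\le m_0-T/2+b$. Hence $T\le2m_0+2b$, and $m\le m_0+b(T+F)=O(m_0)$.

At least $T-bF-b\ge T/2-2b$ groups lie left of $z$. The term $b$ allows for a last background run that extends to the left. Therefore
$$m\ge\max\bigl(m_0-b(T+F),\ T/2-2b\bigr)=\Omega(m_0).$$

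This proves (G). It follows that $n=\Theta(mL)$ and $L=\Theta(\log n)$. By Theorem 1, an update makes $O(\log n)$ reads and $O(1)$ writes, so it uses $O(\log n)$ messages. ∎

**Repairing.** Call a group *affected* if it or an adjacent group loses a member in a wave. A member whose rainbow connection leads to a crashed host is alerted. Every member of an adjacent group is the target of such a connection, so every affected group starts the procedure of Theorem 2.

The leader then polls all hosts on the rosters in its payload and deletes the crashed ones from those rosters. It re-encodes the payload and sends each surviving member its new contents. Different leaders need not communicate, because their polls give consistent results.

**Theorem 5:** *If a wave of $k$ crashes leaves all groups sound, the repair restores the bounds of Theorems 3 and 4 for all survivors. It uses $O(\log n)$ rounds and $O(\min(n,k\log n))$ messages. If all groups were full before the wave and $c$ is large enough, then all groups remain sound:*

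1. *with probability at least $1-n^{-\gamma}$, when hosts crash independently with probability at most $p$;*
2. *always, when $k\le\gamma\log n$.*

**Proof:** By Theorem 2, each affected group obtains a leader and is repaired in $O(L)$ rounds with $O(L)$ messages. There are $O(\min(k,m))$ affected groups, and they work in parallel. The contents of unaffected groups are already correct. No record changes, and (G) still holds.

A full group has size $g\ge L/2\ge(c/4)\log n$. Under independent crashes, its expected number of survivors is at least $2\alpha g$. By the Chernoff bound, it becomes unsound with probability at most $e^{-\alpha g/4}\le n^{-\gamma-1}$. A union bound proves part 1. For part 2, making a full group unsound requires more than $g/2>\gamma\log n$ crashes. ∎

An *idle update* changes no key, but re-cuts at a group that is not full, if there is one, and does the usual background work. After the repair, $\min(k,m)$ idle updates make all groups full again, at a cost of $O(\min(n,k\log n))$ messages. They may be interleaved with queries and ordinary updates.

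## 5 Strong Mosaic Graphs

An adversary can make a group unsound with $O(\log n)$ crashes. That group may still have $\Theta(\log n)$ survivors, whom nobody else needs to know. To recover most such hosts, we keep a second coded copy of the addresses, spread over many groups. This combines information dispersal [22] with the use of expanders to distribute code symbols [2].

In the strong mosaic graph, each repaired wave of $k$ crashes is followed by $k$ idle updates. We assume that these finish before the next wave, so that every wave finds all groups full.

### 5.1 The Registry

A *registry* is an append-only log of addresses. When one is created, let $D=L$, and let $R$ be the least power of two that is at least $8m$. Then $RD\ge2n$ and $R\ge2D$.

The log has room for $R$ *batches* of $D$ entries. It is stored in $R$ *cells*, which are the leaves of a complete binary tree of records rooted next to the control record. Each cell, and the root, has an extra field of $O(D)$ words. This field is kept only in its group's payload and is not copied to every member. So $M$ remains constant, and the field can be accessed with $O(L)$ messages.

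By Marcus, Spielman and Srivastava [18, Theorem 1.1], there is a $D$-regular bipartite multigraph with $R$ vertices on each side and nontrivial eigenvalues at most $2\sqrt{D-1}$ in absolute value. Fix one between the batches and the cells. For a set $T$ of batches and a set $B$ of cells, the mixing lemma gives
$$e(T,B)\le\frac{D|T||B|}{R}+2\sqrt{D|T||B|}.\tag{2}$$

Each batch is Reed–Solomon encoded into $D$ *pieces* of $O(1)$ words, any $\lceil D/2\rceil$ of which determine it. A piece is tagged with its registry, batch and position. Entry number $j\ge0$ is appended as follows.

1. Add it to a buffer at the root that holds the two latest batches.
2. Store it as the *card* of cell $j\bmod R$, replacing the previous card.
3. If $j\ge D$, write piece number $j\bmod D$ of the preceding batch to the cell at the end of that batch's edge number $j\bmod D$.

An append takes $O(\log n)$ messages. A batch is fully dispersed once the next batch is complete. Since $R\ge2D$, *every entry is a card or belongs to a fully dispersed batch*.

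Registries are renewed in epochs of their own. An epoch that begins with $n_0$ hosts allocates a new registry, appends all hosts in key order, and then frees the old registry. A joining host is appended to each registry that is fully allocated and not being freed. The epoch needs $O(n_0)$ steps of $O(\log n)$ messages each. We run enough steps per update, ordinary or idle, to finish within $\alpha n_0/4$ updates. A registry then receives at most $2n_0$ entries in its two epochs, so it never overflows.

During an epoch, departures and the crashes of all waves but the last total at most $\alpha n_0/4$, since each is matched by an update. The last wave leaves at least an $\alpha$ fraction of the hosts, provided all groups remain sound. Hence $3\alpha n_0/4\le n\le5n_0/4$ throughout the epoch.

It follows that each registry has $R=\Theta(m)$ and $D=\Theta(L)$ for its whole life, and that one registry always lists every current host. Providing a larger constant number of slots per group preserves Theorems 3, 4 and 5.

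### 5.2 Recovery from Adversarial Crashes

**Theorem 6:** *There is a constant $\varepsilon>0$ with the following property. After any $k\le\varepsilon n$ crashes in a strong mosaic graph, a deterministic procedure using $O(n\log n)$ messages places all but $O(k/\log n)$ survivors in one strong mosaic graph.*

**Proof:** Run the repair of Section 4. If all groups are sound, nobody is lost, so assume that some group is unsound. Each leader can tell from its poll which groups on its rosters are unsound. The leader of an unsound group does nothing further. Sound groups repair themselves and drop their connections to unsound ones.

*Finding a large component.* Consider the connected components of the sound groups under adjacency. Each component borders an unsound group, so an alarm can be flooded through it once the repairs have finished. Each component then elects a coordinator, builds a spanning tree and counts its groups. The algorithm of [13] finds such a tree with $O(e+v\log v)$ messages on a graph with $v$ vertices and $e$ edges. The total cost here is $O(m\log m)$.

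Each unsound group has lost $\Omega(L)$ members. So there are $O(k/L)$ unsound groups, and they hold $O(k/L)$ records. By part 3 of Theorem 1, one component contains all but $O(k/L)=O(\varepsilon m)$ groups.

Every coordinator knows the capacity $N$ of the copy used by its handle, and $m\le N\le64m$. It continues only if its component has at least $N/128$ groups. For small $\varepsilon$, exactly the large component continues.

*Reassembly.* The coordinator traverses the component and inserts its $O(n)$ cards and pieces into a temporary balanced search tree, ordered by their tags. This tree is spread over the component's $\Omega(n)$ hosts, with $O(1)$ nodes per host. The coordinator then reads through the tree and decodes every batch that has enough pieces.

It invites each host of the component, and each address obtained from a card or batch, to join a new structure by an ordinary insertion. Hosts that have crashed, left or already joined are skipped. All of this takes $O(n\log n)$ messages.

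*Counting the losses.* Take a registry that lists every host. Let $B$ be the set of its cells stored outside the large component. Then $|B|=O(k/L)$, and $|B|\le R/4$ for small $\varepsilon$.

Let $T$ be the set of fully dispersed batches that cannot be decoded. Each has more than $D/2$ edges into $B$. By (2),
$$\frac{D|T|}{2}\le\frac{D|T|}{4}+2\sqrt{D|T||B|},$$
so $D|T|\le64|B|$. A survivor is missed only if its entry belongs to a batch in $T$ or is a card in $B$. The number of missed survivors is therefore at most $D|T|+|B|\le65|B|=O(k/\log n)$. ∎

This loss cannot be reduced by more than a constant factor. The lower bound below assumes that addresses cannot be guessed or compressed: a host learns new addresses only through messages, and $j$ stored words reveal at most $O(j)$ addresses. The assumption allows erasure coding.

**Theorem 7:** *Under this assumption, consider any structure with $M=O(1)$ in which an insertion uses at most $U\ge1$ messages. For every $t$, after $t$ insertions there is a set of $O(Ut)$ hosts whose crash cuts off the $t$ new hosts from all other survivors.*

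**Proof:** Crash the at most $2Ut$ old hosts that sent or received a message during the insertions. Also crash the $O(t)$ old hosts whose addresses can be obtained from the memories of the new hosts. The remaining old hosts know no new address, and the new hosts know no surviving old address. No message can ever pass between the two sets. ∎

With $U=O(\log n)$, a budget of $k$ crashes thus cuts off $\Omega(k/\log n)$ survivors once $k$ exceeds a constant multiple of $\log n$. This matches Theorem 6. Taking $t=1$ shows that independent crashes of constant probability $p>0$ isolate a new host with probability $p^{O(U)}$. So the recovery guarantee of Theorem 5 also requires $U=\Omega(\log n)$.

## References

[1] N. Alon. Explicit expanders of every degree and size. *Combinatorica* 41, 2021. arXiv:2003.11673.

[2] N. Alon, J. Edmonds, and M. Luby. Linear time erasure codes with nearly optimal recovery. *FOCS*, 1995.

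[3] A. Andersson and M. Thorup. Dynamic ordered sets with exponential search trees. *J. ACM* 54, 2007.

[4] J. Aspnes and G. Shah. Skip graphs. *SODA*, 2003.

[5] J. Augustine, A. Cruciani, and I. A. Gillani. Highly dynamic and fully distributed data structures. arXiv:2409.10235.

[6] B. Awerbuch and C. Scheideler. The Hyperring: a low-congestion deterministic data structure for distributed environments. *SODA*, 2004.

[7] G. S. Brodal, S. Sioutas, K. Tsichlas, and C. Zaroliagis. D²-tree: a new overlay with deterministic bounds. *Algorithmica* 72, 2015.

[8] B. Chazelle and L. J. Guibas. Fractional cascading: I. A data structuring technique. *Algorithmica* 1, 1986.

[9] B. S. Chlebus, D. R. Kowalski, and J. Olkowski. Deterministic fault-tolerant distributed computing in linear time and communication. arXiv:2305.11644.

[10] A. Fiat and J. Saia. Censorship resistant peer-to-peer content addressable networks. *SODA*, 2002.

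[11] R. Fleischer. A simple balanced search tree with O(1) worst-case update time. *Int. J. Found. Comput. Sci.* 7, 1996.

[12] G. N. Frederickson and N. A. Lynch. Electing a leader in a synchronous ring. *J. ACM* 34, 1987.

[13] R. G. Gallager, P. A. Humblet, and P. M. Spira. A distributed algorithm for minimum-weight spanning trees. *ACM TOPLAS* 5, 1983.

[14] M. T. Goodrich, M. J. Nelson, and J. Z. Sun. The rainbow skip graph: a fault-tolerant constant-degree P2P relay structure. arXiv:0905.2214. Preliminary version in *SODA*, 2006.

[15] N. J. A. Harvey, M. B. Jones, S. Saroiu, M. Theimer, and A. Wolman. SkipNet: a scalable overlay network with practical locality properties. *USITS*, 2003.

[16] N. J. A. Harvey and J. I. Munro. Deterministic SkipNet. *Inf. Process. Lett.* 90, 2004.

[17] S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. *Bull. AMS* 43, 2006.

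[18] A. W. Marcus, D. A. Spielman, and N. Srivastava. Interlacing families IV: bipartite Ramanujan graphs of all sizes. *FOCS*, 2015. arXiv:1505.08010.

[19] M. Naor and U. Wieder. Novel architectures for P2P applications: the continuous-discrete approach. *SPAA*, 2003.

[20] M. H. Overmars. *The Design of Dynamic Data Structures*. LNCS 156, Springer, 1983.

[21] G. Pandurangan, P. Robinson, and A. Trehan. DEX: self-healing expanders. arXiv:1206.1522.

[22] M. O. Rabin. Efficient dispersal of information for security, load balancing, and fault tolerance. *J. ACM* 36, 1989.

[23] E. Sourla, S. Sioutas, K. Tsichlas, and C. Zaroliagis. D³-tree: a dynamic distributed deterministic load-balancer for decentralized tree structures. arXiv:1503.07905.

[24] E. Upfal. Tolerating a linear number of faults in networks of bounded degree. *Inf. Comput.* 115, 1994.

[25] K. C. Zatloukal and N. J. A. Harvey. Family trees: an ordered dictionary with optimal congestion, locality, degree, and search time. *SODA*, 2004.
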